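\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BMO}{\textnormal{BMO}}
\newcommand{\VMO}{\textnormal{VMO}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal Functions \& Perturbed Metrics]{Annular decay and spherical maximal functions for perturbed metrics on doubling metric measure spaces}
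\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a doubling metric measure space has reverse doubling exponent $s>1$. We prove that its balls can be perturbed by an arbitrarily small amount into the balls of a metric for which three Euclidean facts hold: annuli decay with exponent $1$, the spherical maximal operator is bounded on $L^p$ for $p>s/(s-1)$, and the Hardy-Littlewood maximal operator is bounded on the Sobolev spaces $M^{1,p}$ of the original space for $p>1$. The range $p>s/(s-1)$ is sharp on every Ahlfors $s$-regular space. It follows that a doubling space can be given the annular decay property by such a change of balls exactly when it is uniformly perfect, and the maximal operator then preserves $\VMO$.
\end{abstract}

\maketitle

\section{Introduction}

For a continuous function $f$ on $\R^n$, $n\ge2$, consider the fractional and the spherical maximal functions
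$$
M^\alpha f(x)=\sup_{B(z,r)\ni x}r^\alpha\fint_{B(z,r)}|f|\qquad\text{and}\qquad \sup_{r>0}\fint_{\partial B(x,r)}|f|,
$$
where $\alpha\geq0$, and $M=M^0$ is the Hardy-Littlewood maximal operator. The $L^p$ theory of $M$ uses only the doubling property of Lebesgue measure. The finer theory depends on the shape of balls. It includes Kinnunen's theorem that $M$ is bounded on $W^{1,p}$ for $p>1$ \cite{kin}, the estimate $|\nabla M^\alpha f|\le CM^{\alpha-1}f$ for $\alpha\ge1$ \cite{ksa}, and the preservation of vanishing mean oscillation \cite{sha,gk}. It also includes the theorem of Stein \cite{st} and Bourgain \cite{bo} that the spherical maximal operator is bounded on $L^p$ if and only if $p>n/(n-1)$.

None of this survives in a general doubling metric measure space. Buckley \cite{buck} showed that the maximal function of a Lipschitz function can be discontinuous, and the spherical theorem fails for every finite $p$ already for the maximum norm on $\R^n$. There have been two responses in the regularity theory. One is to replace $M$ by a discrete maximal operator built from partitions of unity \cite{kl}. The other is to assume that thin annuli have small measure. Annular decay with exponent $1$ gives boundedness on Lipschitz functions \cite{buck} and the smoothing estimate for $M^\alpha$ \cite{hlnt}. A stronger, relative, version gives boundedness on Sobolev spaces, by an argument of MacManus presented in \cite{hlnt}. Gibara and Kline \cite{gk} proved that annular decay with any exponent makes $M$ preserve $\VMO$, and likewise $M^\alpha$ on bounded spaces. Doubling length spaces have annular decay with some exponent \cite{buck}, but in general not with exponent $1$.

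In this paper we show that these hypotheses are properties of the chosen distance function, and that a small change of that function removes the obstruction. The same change supplies a substitute for curvature, strong enough to give the theorem of Stein and Bourgain in its sharp range. Besides doubling, we assume only that the space has dimension greater than one in the sense of reverse doubling, see Definition \ref{def:doubling}. No connectedness, Poincar\'e inequality or group structure is needed. In particular, every Ahlfors $s$-regular space with $s>1$ is covered.

Given a function $q$ on $X\times X$, which will play the role of the distance, we write
$$
B_q(x,r)=\{y:q(x,y)<r\},\qquad A(x,r,h)=\{y:|q(x,y)-r|<h\},
$$
and we define the spherical maximal function through annuli of all thicknesses:
\begin{equation}\label{eq:S}
\cS f(x)=\sup_{0<h\le r}\ \frac{r}{h\,\mu(B(x,r))}\int_{A(x,r,h)}|f|\,d\mu .
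\end{equation}
For continuous functions on $\R^n$, this is comparable to the classical one. We write $M_q^\alpha$ for either the centered or the uncentered fractional maximal operator over the sets $B_q(z,r)$, and $M^{1,p}$ for the Haj\l asz-Sobolev space. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be a doubling metric measure space with reverse doubling exponent $s>1$, and let $0<\eps\le1/10$. There is a metric $\rho=q^\theta$ on $X$, where $\theta=\theta(\eps)\to1$ as $\eps\to0$, such that $q(x,\cdot)-d(x,\cdot)$ is $\eps$-Lipschitz for every $x$ and the following hold.
\begin{enumerate}[\upshape(i)]
\item The space $(X,\rho,\mu)$ has the $1$-annular decay property.
\item The operator $\cS$ is bounded on $L^p(X)$ for all $s/(s-1)<p\le\infty$.
\item The centered and uncentered Hardy-Littlewood maximal operators of $(X,\rho,\mu)$ are bounded on $M^{1,p}(X,d,\mu)$ for all $1<p\le\infty$. For $\alpha\geq1$, the function $CM^{\alpha-1}f$ is a Haj\l asz gradient of $M_q^\alpha f$ whenever the latter is finite almost everywhere.
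\end{enumerate}
\end{theorem}

The balls of $\rho$ are the sets $B_q(x,r)$, and each of them lies between the $d$-balls with center $x$ and radii $r/(1\pm\eps)$. On a complete space, every sphere of $\rho$ carries a surface measure, for which polar coordinates and the spherical maximal inequality hold in their usual form, see Proposition \ref{prop:spheres}.

Applying the theorem to a snowflake of $d$ determines the spaces to which the result of \cite{gk} can be made to apply.

\begin{corollary}\label{cor:main}
For a doubling metric measure space $(X,d,\mu)$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The space $X$ is uniformly perfect.
\item Some metric comparable to a positive power of $d$ has an annular decay property.
\item For every $\eps>0$ there are $0<\vartheta<1$ and a metric $\rho$ with the $1$-annular decay property such that $(1-\eps)d\le\rho^{1/\vartheta}\le(1+\eps)d$.
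\end{enumerate}
For $\rho$ as in {\upshape(c)}, the uncentered maximal function over $\rho$-balls of any $f\in\VMO(X,d,\mu)$ is identically infinite or belongs to $\VMO(X,d,\mu)$.
\end{corollary}

The function $q$ is constructed in Section \ref{sec:random} by adding to $d$ independent random bumps at all scales and locations. The idea is that the conditional densities of $q(x,y)$ form a martingale of kernels, whose differences replace the Littlewood-Paley pieces of surface measure. Each difference behaves like a sparse random matrix, and concentration of measure replaces Fourier decay. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:fs}. In Section \ref{sec:sharp} we show that on every Ahlfors $s$-regular space, and for every perturbation, (ii) fails for $p\le s/(s-1)$ if $s>1$, while (i) fails if $s<1$. We also show that the power $\theta$ cannot be removed. The construction is not explicit, and we do not treat the case $s=1$ of the theorem or the endpoint $p=1$ of (iii).

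Several of the methods have precedents. Improving a quasi-metric by passing to an equivalent one goes back to Mac\'ias and Segovia \cite{ms}. The uniform control of a family of martingales in Lemma \ref{lem:infty} follows the scheme of Shmerkin and Suomala \cite{ss}. Randomness was used in place of curvature by \L aba and Pramanik \cite{lp} and in \cite{ss2}, for maximal averages over dilates of Cantor measures on the line. Estimating a random matrix by a union bound over pairs of sets is familiar from \cite{fks}, and the local lemma is used in doubling spaces in \cite{gkl}. The deduction of (iii) from estimates for annuli adapts the arguments in \cite{hlnt}.

\section{Preliminaries}

Throughout, $(X,d)$ is a metric space with at least two points and $\mu$ is a Borel measure that is positive and finite on the open balls $B(x,r)$. Locally integrable means integrable on balls, and $f_E=\fint_Ef\,d\mu$. The letter $C$, also when it appears in an exponent, denotes a positive constant that may change from line to line. It depends only on the data in Definition \ref{def:doubling}, on $\eps$, and on any exponents fixed in the statement at hand. We write $a\approx b$ if $C^{-1}b\le a\le Cb$, and $p'=p/(p-1)$.

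\subsection{Doubling measures}

\begin{definition}\label{def:doubling}
The measure $\mu$ is \emph{doubling} if $\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))$ for all $x\in X$ and $r>0$. It has \emph{reverse doubling exponent} $s>0$ if
$$
\mu(B(x,t))\le C_s\,(t/R)^s\mu(B(x,R))\qquad\text{for all }x\in X,\ 0<t\le R<2\diam(X).
$$
\end{definition}

Both conditions hold if $\mu$ is \emph{Ahlfors $s$-regular}, that is, if $\mu(B(x,r))$ is comparable to $r^s$ for $r<2\diam(X)$. The space is \emph{uniformly perfect} if there is $0<\lambda<1$ such that $B(x,r)\setminus B(x,\lambda r)\neq\emptyset$ whenever $B(x,r)\ne X$. A doubling measure on such a space has some reverse doubling exponent $s>0$, see \cite[Exercise 13.1]{H}. From now on $\mu$ is doubling.

\begin{definition}
Let $0<\beta\le1$. The space has the \emph{$\beta$-annular decay property} if there is a constant $C_\beta$ such that, for all $x\in X$ and $0<r<R$,
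$$
\mu(B(x,R)\setminus B(x,r))\le C_\beta\,(1-r/R)^\beta\mu(B(x,R)).
$$
\end{definition}

\subsection{Dyadic cubes}

By \cite[Theorem 2.2]{hk}, after relabelling and repeating generations, there are nested countable Borel partitions $\cD_n$ of $X$, $n\in\Z$, such that each $Q\in\cD_n$ has diameter at most $2^{-n}$ and contains a ball $B(z_Q,2^{-n}/C)$. A cube always comes with its generation $n$. We write $E_nf=\sum_{Q\in\cD_n}f_Q\chi_Q$.

The balls $B_Q=B(z_Q,2^{1-n})$, $Q\in\cD_n$, have bounded overlap. Dividing the functions $(2-2^nd(\cdot,z_Q))_+$ by their sum gives a partition of unity $\{\varphi_Q\}_{Q\in\cD_n}$. Each $\varphi_Q$ is $C2^n$-Lipschitz, vanishes outside $B_Q$, and is at least $1/C$ on $Q$.

\subsection{Perturbations of the distance}

\begin{definition}
Let $0<\eps\le1/10$. A symmetric function $q$ on $X\times X$ that vanishes on the diagonal is an \emph{$\eps$-perturbation} of $d$ if $q(x,\cdot)-d(x,\cdot)$ is $\eps$-Lipschitz for every $x\in X$.
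\end{definition}

Such a function is $(1+\eps)$-Lipschitz in each variable and satisfies $(1-\eps)d\le q\le(1+\eps)d$.

\begin{lemma}\label{lem:metric}
Let $q$ be an $\eps$-perturbation of $d$, and define $\theta\in(0,1)$ by $2^{1/\theta}=2/(1-\eps)$. Then $q^\theta$ is a metric.
\end{lemma}

\begin{proof}
Let $L=(1+\eps)/(1-\eps)$. The function $u\mapsto(1+u^\theta)^{1/\theta}$ is concave and agrees with $1+Lu$ at $u=0$ and $u=1$, so it is at least $1+Lu$ on $[0,1]$. If $b=q(y,z)\le q(x,y)=a$, it follows that
$q(x,z)\le a+Lb\le(a^\theta+b^\theta)^{1/\theta}$. The case $a\le b$ is symmetric.
\end{proof}

\subsection{Two tools from probability}

The first is McDiarmid's inequality \cite{mcd}, and the second is the Lov\'asz local lemma \cite[Corollary 5.1.2]{as}.

\begin{lemma}\label{lem:mcd}
Let $Z$ be a function of finitely many independent random variables $\xi_e$, and suppose that changing $\xi_e$ alone changes $Z$ by at most $c_e$. Then, for $t>0$,
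$$
\PP\Big(Z-\EE Z>t\big(\textstyle\sum_ec_e^2\big)^{1/2}\Big)\le \exp(-2t^2).
$$
\end{lemma}

\begin{lemma}\label{lem:lll}
Consider finitely many events, each of probability at most $1/(3(\Delta+1))$. Suppose that each is independent of a family consisting of all but at most $\Delta$ of the others. Then with positive probability none of them occurs.
\end{lemma}

\section{Random Perturbations}\label{sec:random}

In this section $\mu$ has reverse doubling exponent $s>1$, and $0<\eps\le1/10$ is fixed. We define a random $\eps$-perturbation, select a realization of it, and prove estimates for that realization at a single scale.

\subsection{The construction}

An \emph{edge} of generation $n$ is an unordered pair $e=\{Q,Q'\}\subset\cD_n$ with
$$
\ell(e):=\log_2\big(2^nd(z_Q,z_{Q'})\big)\ge5 .
$$
Let $\cE_n$ be the set of these edges, and let $\cE$ be the disjoint union of the $\cE_n$. For a constant $0<\kappa\le1$ and $\xi\in[-1,1]^{\cE}$, put
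$$
h_e(x,y)=\frac{\kappa\,2^{-n}}{\ell(e)^2}\big(\varphi_Q(x)\varphi_{Q'}(y)+\varphi_{Q'}(x)\varphi_Q(y)\big),\qquad q=d+\sum_{e\in\cE}\xi_eh_e .
$$
For given $x,y$ and $n$, at most $C$ edges $e\in\cE_n$ have $h_e(x,y)\ne0$. For each of them $|2^nd(x,y)-2^{\ell(e)}|<4\le2^{\ell(e)}/8$, so that $x\neq y$ and
\begin{equation}\label{eq:length}
|n+\log_2d(x,y)-\ell(e)|\le1/4 .
\end{equation}

\begin{lemma}
If $\kappa$ is small enough in terms of $\eps$ and $C_\mu$, then $q$ is an $\eps$-perturbation of $d$ for every $\xi\in[-1,1]^{\cE}$.
\end{lemma}

\begin{proof}
By \eqref{eq:length}, the sum of $\ell(e)^{-2}$ over all edges with $h_e(x,y)\neq0$ is at most $C$. Since $h_e(x,\cdot)$ is $C\kappa\ell(e)^{-2}$-Lipschitz, we obtain
$$
\sum_e|h_e(x,y)-h_e(x,y')|\le C\kappa\,d(y,y'),
$$
with $C$ depending only on $C_\mu$. The case $y'=x$ shows that the series defining $q$ converges absolutely. It remains to take $C\kappa\le\eps$.
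\end{proof}

We fix such a $\kappa$, and let the $\xi_e$ be independent random variables with density $(1-|t|)_+$. Let $\cF_j$ be the $\sigma$-algebra generated by the $\xi_e$ of generations at most $j$. Let $q_j$ be the $\eps$-perturbation obtained by keeping only the edges of these generations.

\subsection{Blocks}

\begin{definition}
A \emph{block} of generation $k$ is an ordered pair $(P,P')$ of cubes in $\cD_k$ with $2\le2^k\dist(P,P')\le20$.
\end{definition}

Every cube belongs to at most $C$ blocks, and $\mu(P)\approx\mu(P')$. If $8\le2^kr<16$ and $y\in A(x,r,2^{-k})$, then $6<2^kd(x,y)<19$. Hence
\begin{equation}\label{eq:cover}
\begin{gathered}
\text{if $8\le2^kr<16$ and $x\in P\in\cD_k$, then $(P,P')$ is a block}\\
\text{for every $P'\in\cD_k$ that meets $A(x,r,2^{-k})$.}
\end{gathered}
\end{equation}

When working with one block, we multiply $d$ and $q$ by $2^k$, shift the generations by $k$, and divide $\mu$ by $\mu(P)$. This preserves the construction and all constants. Thus \emph{all definitions and estimates for a single block are stated with $k=0$ and $\mu(P)=1$}.

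Let $x\in P$ and $y\in P'$, so that $2\le d(x,y)\le22$, and set
$$
\delta_j=j^{-2}2^{-j}.
$$
If $e\in\cE_j$ and $h_e(x,y)\ne0$, then \eqref{eq:length} gives $j\le\ell(e)<j+5$, and in particular $j\geq1$. Therefore, for $j\geq 1$,
\begin{equation}\label{eq:tail}
|q_j(x,y)-q_{j-1}(x,y)|\le\delta_j,\qquad|q(x,y)-q_j(x,y)|\le\delta_j .
\end{equation}
For $j\ge5$, the cubes of $\cD_{j+1}$ containing $x$ and $y$ form an edge $e$ with $h_e(x,y)\approx\delta_j$. The random variable $q(x,y)-q_j(x,y)$ is the sum of $\xi_eh_e(x,y)$ and an independent variable. It therefore has a density $\tau_j(x,y,\cdot)$ that is bounded by $C\delta_j^{-1}$, is $C\delta_j^{-2}$-Lipschitz, and vanishes outside $[-\delta_j,\delta_j]$. The conditional density of $q(x,y)$ given $\cF_j$ is
$$
k_j(x,y,r)=\tau_j\big(x,y,r-q_j(x,y)\big),\qquad r\in\R .
$$
This kernel is defined for every $\xi$, and it depends continuously on finitely many coordinates of $\xi$. By independence, $\EE[k_j(x,y,r)\,|\,\cF_{j-1}]=k_{j-1}(x,y,r)$ for $j\ge6$.

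\begin{lemma}\label{lem:holder}
Let $j\ge5$, $x,x'\in P$ and $y,y'\in P'$. If $d(x,x')$, $d(y,y')$ and $|r-r'|$ are at most $t$, then
$$
|k_j(x,y,r)-k_j(x',y',r')|\le C\delta_j^{-1}(t/\delta_j)^{1/2}.
$$
\end{lemma}

\begin{proof}
Fix the coordinates of generations at most $j$. The random variables $U=q(x,y)-r$ and $U'=q(x',y')-r'$ differ by at most $4t$, and the two numbers to be compared are their densities at $0$. For $w>0$, these differ from $\PP(|U|\le w)/2w$ and $\PP(|U'|\le w)/2w$, respectively, by at most $Cw\delta_j^{-2}$. The two probabilities differ by at most $Ct\delta_j^{-1}$. Take $w=(t\delta_j)^{1/2}$.
\end{proof}

For $f\in L^1(P')$ and $x\in P$, define
$$
K_jf(x,r)=\int_{P'}k_j(x,y,r)f(y)\,d\mu(y),\qquad K_j^*f(x)=\sup_{r\in\R}K_j|f|(x,r).
$$
If $h\ge\delta_j$ and $|q_j(x,y)-r|\le h$, then $k_j(x,y,\cdot)$ has integral $1$ over $[r-2h,r+2h]$. Hence
\begin{equation}\label{eq:window}
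\int_{\{y\in P':\,|q_j(x,y)-r|\le h\}}|f|\,d\mu\le4h\,K_j^*f(x)\qquad\text{for }h\ge\delta_j .
\end{equation}
Together with \eqref{eq:tail}, this gives
\begin{equation}\label{eq:annulus}
\int_{P'\cap A(x,r,h)}|f|\,d\mu\le8h\,\sup_{j\ge5}K_j^*f(x)\qquad\text{for all }h>0 .
\end{equation}

Next we discretize the martingale differences. For $j\ge6$, let $m_j=j+\lceil6\log_2j\rceil$, so that $2^{-m_j}\le j^{-4}\delta_j$. The cubes of $\cD_{m_j}$ inside $P\cup P'$ will be called \emph{$j$-cells}. Write $\bar x=z_S$ when $x$ lies in the $j$-cell $S$, and let $\bar r$ be $r$ rounded down to $2^{-m_j}\Z$. Define
$$
D_jf(x,r)=\int_{P'}(k_j-k_{j-1})(\bar x,\bar y,\bar r)f(y)\,d\mu(y),\qquad D_j^*f(x)=\sup_{r\in\R}|D_jf(x,r)| .
$$
The operator $D_j^*$ is sublinear, $D_j^*f$ is constant on $j$-cells, and $D_j^*f=D_j^*E_{m_j}f$.

The values of $k_j$ and $k_{j-1}$, both at $(x,y,r)$ and at $(\bar x,\bar y,\bar r)$, all vanish unless
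\begin{equation}\label{eq:support}
|q_{j-1}(x,y)-r|\le4\delta_j .
\end{equation}
Here we used \eqref{eq:tail} and $\delta_{j-1}\le3\delta_j$. Thus Lemma \ref{lem:holder}, the size bound for the kernels, and \eqref{eq:window} at level $j-1$ yield
\begin{gather}
|K_jf(x,r)-K_{j-1}f(x,r)|\le Cj^{-2}K_{j-1}^*f(x)+D_j^*f(x),\label{eq:step}\\
D_j^*f(x)\le CK_{j-1}^*f(x).\label{eq:crude}
\end{gather}
Since $\prod_j(1+Cj^{-2})$ converges, iteration of \eqref{eq:step} gives
\begin{equation}\label{eq:sum}
\sup_{j\geq5}K_j^*f\le Cf_{P'}+C\sum_{j\ge6}D_j^*f\qquad\text{for }f\ge0 .
\end{equation}

For a nonempty union $F$ of $j$-cells, let $\#F$ be the number of its cells, and let $a(F)$ be the largest of their measures. By doubling, there are at most $2^{Cj}$ cells, and each has measure at least $2^{-Cj}$. By reverse doubling, which applies because $\diam(X)\geq2$,
\begin{equation}\label{eq:cells}
a(Q)\le C2^{-s(j-i)}\mu(Q)\qquad\text{if }Q\in\cD_i,\ Q\subset P\cup P',\ 0\le i\le j .
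\end{equation}
In particular, every $j$-cell has measure at most $C2^{-sj}$.

\subsection{Selecting the perturbation}

The next lemma is the main probabilistic estimate.

\begin{lemma}\label{lem:conc}
There is a constant $C_1$ with the following property. Let $j\ge6$, let $G\subset P$ and $F\subset P'$ be nonempty unions of $j$-cells, and let $N\ge\#G$. Then the inequality
\begin{equation}\label{eq:good}
\Big(\int_GD_j^*\chi_F\,d\mu\Big)^2\le j^{C_1}2^j\,a(F)\,a(G)\,N\int_GK_{j-1}^*\chi_F\,d\mu
\end{equation}
fails with probability at most $2^{CjN}\exp(-j^2N)$.
\end{lemma}

\begin{proof}
The kernels vanish unless $0\le r\le25$. Hence $\int_GD_j^*\chi_F\,d\mu$ is the maximum of the quantities
$$
Z=\int_G\sigma(x)\,D_j\chi_F(x,r(x))\,d\mu(x),
$$
where $\sigma(x)\in\{-1,1\}$ and $r(x)\in[0,25]\cap2^{-m_j}\Z$ are constant on each cell. There are at most $2^{CjN}$ such choices. Fix one, and condition on $\cF_{j-1}$. The right-hand side of \eqref{eq:good} is then constant, while $Z$ is a function with mean zero of finitely many independent variables $\xi_e$, $e\in\cE_j$.

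By \eqref{eq:support}, changing $\xi_e$ changes $Z$ by at most
$$
c_e=\frac{C}{\delta_j}\,(\mu\times\mu)\big\{(x,y)\in G\times F:\ h_e(\bar x,\bar y)\ne0,\ |q_{j-1}(x,y)-r(x)|\le4\delta_j\big\}.
$$
Each pair $(x,y)$ is counted for at most $C$ edges. Thus \eqref{eq:window} gives
$$
\sum_ec_e\le C\int_GK_{j-1}^*\chi_F\,d\mu .
$$
For $Q\in\cD_j$, the set $\{x\in G:\varphi_Q(\bar x)\ne0\}$ lies in $B(z_Q,2^{2-j})$. If the set is nonempty, then this ball contains a cell of $G$. As $2^{m_j-j}\le2j^6$, doubling shows that the ball has measure at most $j^Ca(G)$. The same holds for $F$, and so $c_e\le j^C2^ja(F)a(G)$ for every $e$. Consequently,
$$
\sum_ec_e^2\le j^C2^ja(F)a(G)\int_GK_{j-1}^*\chi_F\,d\mu .
$$
Apply Lemma \ref{lem:mcd} with $t=j\sqrt N$, and sum over the choices of $\sigma(\cdot)$ and $r(\cdot)$.
\end{proof}

\begin{definition}
Let $J\ge6$ be an integer. A block is \emph{$J$-good} for $\xi$ if, for every $j\ge J$, inequality \eqref{eq:good} holds in both of the following cases:
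\begin{enumerate}[(G1)]
\item $F$ and $G$ are arbitrary nonempty unions of $j$-cells in $P'$ and $P$, and $N=\#F+\#G$;
\item $F\subset P'$ is a cube of generation $0\le i\le j$, $G\subset P$ is a single $j$-cell, and $N=1$.
\end{enumerate}
\end{definition}

There are infinitely many blocks, so a union bound over them is not available. We use instead that each block interacts with only boundedly many others.

\begin{proposition}\label{prop:select}
There are $J\le C$ and $\xi\in[-1,1]^{\cE}$ for which every block is $J$-good.
\end{proposition}

\begin{proof}
For given $j$ and $N$, there are at most $2^{CjN}$ pairs $(F,G)$ in (G1) and (G2). By Lemma \ref{lem:conc}, a given block fails to be $J$-good with probability at most
$$
\sum_{j\ge J}\sum_{N\ge1}2^{CjN}\exp(-j^2N).
$$
This tends to $0$ as $J\to\infty$, uniformly over the blocks.

We now use the original scale. Whether $(P,P')$ is $J$-good depends only on those $\xi_e$ for which $h_e$ does not vanish identically on $P\times P'$. Suppose that two blocks, of generations $k_1$ and $k_2$, share such an edge $\{Q,Q'\}$. By \eqref{eq:length},
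$2^{-k_1}\approx d(z_Q,z_{Q'})\approx2^{-k_2}$,
and the four cubes of the two blocks lie within distance $C2^{-k_1}$ of $z_Q$. By doubling, each block therefore shares edges with at most $\Delta\le C$ other blocks.

Choose $J$ so that the probability above is at most $1/(3(\Delta+1))$. By Lemma \ref{lem:lll}, any finitely many blocks are simultaneously $J$-good for some $\xi$. Both sides of \eqref{eq:good} are continuous in $\xi$. Hence the set of $\xi$ for which a given block is $J$-good is closed in the compact space $[-1,1]^{\cE}$, and the intersection of all these sets is nonempty.
\end{proof}

We fix this $J$ and this $\xi$. Everything that follows is deterministic. Note that no exponent $p$ has entered the choice of $q$.

\subsection{Estimates on a block}

\begin{lemma}\label{lem:infty}
Let $Q\subset P'$ be a cube of generation $i\ge0$. Then, everywhere on $P$,
$$
\sup_{j\geq5}K_j^*\chi_Q+\sup_{j\geq6}j^2D_j^*\chi_Q\le C(i+2)^C\,2^i\mu(Q).
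$$
In particular, $K_j^*1\le C$ and $D_j^*1\le Cj^{-2}$.
\end{lemma}

\begin{proof}
Let $u_j$ and $v_j$ be the suprema over $P$ of $K_j^*\chi_Q$ and $D_j^*\chi_Q$, each divided by $2^i\mu(Q)$. Since $D_j^*\chi_Q$ is constant on cells, (G2) and \eqref{eq:cells} give
$$
v_j^2\le j^C2^{-(s-1)(j-i)}u_{j-1}\qquad\text{for }j\ge\max\{i,J\}.
$$
As $s>1$, there is an integer $j_0$ with $\max\{i,J\}\le j_0\le i+C\log_2(i+2)$ such that the coefficient of $u_{j-1}$ is at most $j^{-4}$ for all $j>j_0$. For these $j$ we have $v_j\le j^{-2}(1+u_{j-1})$, and so \eqref{eq:step} gives
$$
1+u_j\le(1+Cj^{-2})(1+u_{j-1}).
$$
For $j\le j_0$, the size bound for $k_j$ gives $u_j\le Cj^22^{j-i}\le C(i+2)^C$. Hence $u_j\le C(i+2)^C$ for all $j$. The bound for $j^2v_j$ follows from the above when $j>j_0$, and from \eqref{eq:crude} when $j\le j_0$.
\end{proof}

\begin{lemma}\label{lem:Lp}
For $s/(s-1)<p<\infty$ there is $\gamma=\gamma(s,p)>0$ such that, for all $j\ge6$,
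$$
\|D_j^*f\|_{L^p(P)}\le C2^{-\gamma j}\|f\|_{L^p(P')}.
$$
\end{lemma}

\begin{proof}
Let $\Lambda_j\le C\delta_j^{-1}$ be the norm of $K_j^*$ from $L^p(P')$ to $L^p(P)$. By \eqref{eq:crude}, we may assume that $j\ge J$. The condition on $p$ says that
$$
\eta:=\min\{s/p'-1,\ (s-1)/p\}>0 .
$$
We claim that for all nonempty unions of $j$-cells $F\subset P'$ and $G\subset P$,
\begin{equation}\label{eq:rwt}
\int_GD_j^*\chi_F\,d\mu\le j^C2^{-\eta j/2}(1+\Lambda_{j-1})\,W,\qquad W:=\mu(F)^{1/p}\mu(G)^{1/p'}.
\end{equation}
Each of $F$ and $G$ splits into at most $Cj$ parts, within which the measures of the cells agree up to a factor $2$. It is enough to prove \eqref{eq:rwt} for these parts. We may thus assume that $a(F)\,\#F\le2\mu(F)$ and $a(G)\,\#G\le2\mu(G)$.

If $\mu(F)>2^{(s-1)j}\mu(G)$, then \eqref{eq:crude} and Lemma \ref{lem:infty} give
$$
\int_GD_j^*\chi_F\,d\mu\le C\mu(G)\le C2^{-(s-1)j/p}\,W.
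$$
Otherwise, $\mu(F)\le2^{(s-1)j/p'}W$, and $a(G)\le C2^{-sj}$ implies that
$$
2^ja(G)\mu(F)\le C2^{-(s-1)j/p}\,W .
$$
Moreover, since $a(F)\le\mu(F)$ and $\mu(G)\le1$,
$$
2^ja(F)\mu(G)\le2^ja(F)^{1/p'}W\le C2^{-(s/p'-1)j}\,W .
$$
Adding these estimates, we find that $2^ja(F)a(G)(\#F+\#G)\le C2^{-\eta j}W$. By H\"older's inequality, $\int_GK_{j-1}^*\chi_F\,d\mu\le\Lambda_{j-1}W$. Now (G1) gives \eqref{eq:rwt}.

Let $f\ge0$ on $P'$ and $g\geq0$ on $P$ be constant on cells, with $\|f\|_{p}=\|g\|_{p'}=1$. Then $f\le2^{Cj}$, and so
$$
\int_0^\infty\mu(\{f>t\})^{1/p}\,dt\le\int_0^{2^{Cj}}\min\{C,1/t\}\,dt\le Cj .
$$
The same holds for $g$ with the exponent $p'$. Apply \eqref{eq:rwt} to the level sets of $f$ and $g$, and integrate. Since $D_j^*=D_j^*E_{m_j}$ is sublinear and its values are constant on cells, duality gives
\begin{equation}\label{eq:norm}
\|D_j^*\|_{L^p(P')\to L^p(P)}\le j^C2^{-\eta j/2}(1+\Lambda_{j-1}).
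\end{equation}
Inserting this in \eqref{eq:step} yields $1+\Lambda_j\le(1+Cj^{-2})(1+\Lambda_{j-1})$. Hence $\sup_j\Lambda_j\le C$, and \eqref{eq:norm} proves the lemma with $\gamma=\eta/4$.
\end{proof}

\section{The Perturbed Maximal Functions on Function Spaces}\label{sec:fs}

We return to the original normalization of $d$ and $\mu$. In the first three subsections, $q$ is the perturbation selected in Proposition \ref{prop:select}, and $\rho=q^\theta$ is the metric of Lemma \ref{lem:metric}. The three parts of Theorem \ref{thm:main} are contained in Theorems \ref{thm:decay}, \ref{thm:spherical} and \ref{thm:sobolev}.

\subsection{Annular decay}

We obtain more than (i): the relative $1$-annular decay property of \cite{hlnt} holds up to a logarithm.

\begin{theorem}\label{thm:decay}
For all $x,z\in X$ and $0<h\le t\le r$,
\begin{equation}\label{eq:relative}
\mu\big(B(z,t)\cap A(x,r,h)\big)\le C\,\frac ht\,\log^C\Big(2+\frac rt\Big)\,\mu(B(z,t)),
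\end{equation}
and
\begin{equation}\label{eq:decay}
\mu(A(x,r,h))\le C\,\frac hr\,\mu(B(x,r)).
\end{equation}
In particular, $(X,\rho,\mu)$ has the $1$-annular decay property.
\end{theorem}

\begin{proof}
Choose $k$ and $n$ with $8\le2^kr<16$ and $8\le2^nt<16$, so that $n\geq k$. In \eqref{eq:relative} we may assume that $h\le2^{-n}$. If $Q\in\cD_n$ meets $A(x,r,h)$, then by \eqref{eq:cover} there is a block $(P,P')$ of generation $k$ with $x\in P$ and $Q\subset P'$. After rescaling, \eqref{eq:annulus} and Lemma \ref{lem:infty} give
$$
\mu(Q\cap A(x,r,h))\le C(n-k+2)^C\,2^nh\,\mu(Q).
$$
Summing over the cubes that meet $B(z,t)$ proves \eqref{eq:relative}. Taking $t=r$ and covering $B(x,3r)$ by $C$ balls of radius $r$ gives \eqref{eq:decay}.

It follows that $\mu(B_q(x,R)\setminus B_q(x,r))\le C(1-r/R)\mu(B_q(x,R))$ for $r<R$. Indeed, this is trivial for $r<R/2$, and otherwise the set on the left lies in $A(x,R,2(R-r))$. The assertion for $\rho$ follows because $1-u^{1/\theta}\le(1-u)/\theta$ on $[0,1]$.
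\end{proof}

\subsection{Lebesgue spaces}

\begin{theorem}\label{thm:spherical}
The operator $\cS$ defined in \eqref{eq:S} is bounded on $L^p(X)$ for $s/(s-1)<p\le\infty$.
\end{theorem}

Lemma \ref{lem:Lp} deals with radii of one dyadic size. To pass to all radii, we use the following substitute for Littlewood-Paley theory.

\begin{lemma}\label{lem:mart}
Let $1<p<\infty$, $0\le f\in L^p(X)$, $m\ge1$ and $0<\eta\le1$. Set $w_k=E_{k+m}f-E_kf$ and $v_k=w_k\chi_{\{|w_k|>\eta E_kf\}}$. Then, with $C$ depending only on $p$,
$$
\sum_{k\in\Z}\|v_k\|_p^p\le C\eta^{-2}m\,\|f\|_p^p .
$$
\end{lemma}

\begin{proof}
The function $(1+u)^p-1-pu$ is at least $u^2/C$ for $|u|\le1$, and at least $u^p/C$ for $u\ge1$. By homogeneity,
$$
\eta^2|v_k|^p\le C\big[(E_{k+m}f)^p-(E_kf)^p-p(E_kf)^{p-1}w_k\big].
$$
The bracket has integral $\|E_{k+m}f\|_p^p-\|E_kf\|_p^p$, and these differences sum to at most $m\|f\|_p^p$.
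\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
The case $p=\infty$ is \eqref{eq:decay}. Let $p<\infty$ and $0\le f\in L^p(X)$, and let $M$ be the uncentered maximal operator of $d$. For $x\in P\in\cD_k$, let $T_{k,j}f(x)$ be the sum of the quantities $D_j^*f(x)$ belonging to the blocks $(P,P')$, each computed in its own normalization. There are at most $C$ terms, and $f_{P'}\le CMf(x)$ for each of them.

Consider a pair $(r,h)$ in \eqref{eq:S}, with $8\le2^kr<16$. If $h>2^{-k}$, its contribution is at most $CMf(x)$. Otherwise we apply \eqref{eq:cover}, \eqref{eq:annulus} and \eqref{eq:sum}, and use that $\mu(P)\approx\mu(B(x,r))$. This gives
\begin{equation}\label{eq:dom}
\cS f\le CMf+C\sum_{j\ge6}\sup_{k\in\Z}T_{k,j}f .
\end{equation}

Fix $j$, and take $m=m_j$ and $\eta=j^{-2}$ in Lemma \ref{lem:mart}. Since $T_{k,j}=T_{k,j}E_{k+m}$ is sublinear,
$$
T_{k,j}f\le T_{k,j}E_kf+T_{k,j}(w_k-v_k)+T_{k,j}v_k .
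$$
On each $P'\in\cD_k$, the function $E_kf$ equals $f_{P'}$, and $|w_k-v_k|\le j^{-2}f_{P'}$. By Lemma \ref{lem:infty} and \eqref{eq:crude}, the first two terms are at most $Cj^{-2}Mf$. Each cube belongs to at most $C$ blocks, so Lemma \ref{lem:Lp} shows that $T_{k,j}$ has norm at most $C2^{-\gamma j}$ on $L^p(X)$. Hence
$$
\Big\|\sup_kT_{k,j}v_k\Big\|_p\le C2^{-\gamma j}\Big(\sum_k\|v_k\|_p^p\Big)^{1/p}\le j^C2^{-\gamma j}\|f\|_p .
$$
As $M$ is bounded on $L^p(X)$, the series in \eqref{eq:dom} has norm at most $C\|f\|_p$.
\end{proof}

The annuli in this theorem can be replaced by spheres.

\begin{proposition}\label{prop:spheres}
Suppose that $X$ is complete. For every $x\in X$ and $r>0$, the measures $(2h)^{-1}\mu|_{A(x,r,h)}$ converge weakly, as $h\to0$, to a measure $\sigma_{x,r}$ on the sphere $\{q(x,\cdot)=r\}$. For $f\in C_c(X)$, the integral $\int f\,d\sigma_{x,r}$ is continuous in $r$, and for $p>s/(s-1)$,
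$$
\int_Xf\,d\mu=\int_0^\infty\!\!\int f\,d\sigma_{x,r}\,dr,\qquad
\Big\|\sup_{r>0}\frac{r}{\mu(B(\cdot,r))}\int|f|\,d\sigma_{\cdot,r}\Big\|_p\le C\|f\|_p .
$$
\end{proposition}

\begin{proof}
Fix a block. By \eqref{eq:step} and Lemma \ref{lem:infty}, the functions $K_j\chi_Q(x,r)$ converge uniformly as $j\to\infty$, for every cube $Q\subset P'$. Since $K_j^*1\le C$ and $E_nf\to f$ uniformly, the functions $K_jf(x,r)$ also converge uniformly, and the limit is continuous in $r$. Each $k_j(x,y,\cdot)$ is a probability density supported within $2\delta_j$ of $q(x,y)$. The limit is therefore the density of the image of $f\mu|_{P'}$ under $q(x,\cdot)$.

By \eqref{eq:cover}, the image of $f\mu$ under $q(x,\cdot)$ has a continuous density on $(0,\infty)$. Its value at $r$ is $\lim_{h\to0}(2h)^{-1}\int_{A(x,r,h)}f\,d\mu$, which is a positive linear functional of $f$. Closed balls in $X$ are compact, so the Riesz representation theorem provides $\sigma_{x,r}$. The first formula holds because $\mu(\{x\})=0$ by reverse doubling, and the second follows from Theorem \ref{thm:spherical}.
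\end{proof}

\subsection{Sobolev spaces}

A function $g\ge0$ is a \emph{Haj\l asz gradient} of $f$ if
$$
|f(x)-f(y)|\le d(x,y)\,(g(x)+g(y))
$$
for all $x,y$ outside a null set. The space $M^{1,p}(X,d,\mu)$ has the norm $\|f\|_p+\inf_g\|g\|_p$, see \cite{haj}. If $X$ is complete and supports a $p$-Poincar\'e inequality, $1<p<\infty$, then it coincides with the Newtonian space $N^{1,p}$, see \cite[Chapter 12]{HKST}.

As in \cite{gk}, the radii in $M^\alpha$ and $M^\alpha_q$ are less than $2\diam(X)$. It is equivalent, and more convenient here, to allow all $r>0$ and to use the weight $\widehat r^{\,\alpha}$, where $\widehat r=\min\{r,2\diam(X)\}$. By doubling, $M^\alpha_qf\le CM^\alpha f$. Note that $M_q^0$ is the centered or uncentered Hardy-Littlewood maximal operator of $(X,\rho,\mu)$.

\begin{theorem}\label{thm:sobolev}
Let $f$ be locally integrable, and let $x,y\in X$ be distinct.
\begin{enumerate}[\upshape(a)]
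\item If $g$ is a Haj\l asz gradient of $f$, $\alpha\ge0$, $1<u<\infty$, and $H=(M^{\alpha u}(g^u))^{1/u}$, then
$$
M_q^\alpha f(x)\le M_q^\alpha f(y)+Cd(x,y)\,(H(x)+H(y)).
$$
In particular, $M_q^0$ is bounded on $M^{1,p}(X,d,\mu)$ for $1<p\le\infty$.
\item If $\alpha\ge1$, then $M_q^\alpha f(x)\le M_q^\alpha f(y)+Cd(x,y)\,M^{\alpha-1}f(x)$.
\end{enumerate}
\end{theorem}

The proof follows \cite[Theorems 4.2 and 4.5]{hlnt}. What has to be checked is that the logarithm in \eqref{eq:relative} does no harm, and this is done in the next lemma.

\begin{lemma}\label{lem:trace}
Let $g$ be a Haj\l asz gradient of a locally integrable function $f$. Let $1<u<\infty$, $0<h\le r$ and $B=B(z,4r)$. Then
$$
\int_{A(z,r,h)}|f-f_B|\,d\mu\le Ch\,\mu(B)\Big(\fint_Bg^u\,d\mu\Big)^{1/u}.
$$
\end{lemma}

\begin{proof}
Write $A=A(z,r,h)\subset B(z,3r)$ and $t_i=2^{-i}r$. On a ball of radius $t$, the mean oscillation of $f$ is at most $4t$ times the mean of $g$. Telescoping at a Lebesgue point $y\in A$ gives
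$$
|f(y)-f_B|\le Cr\,g_B+C\sum_{i\ge0}t_i\,g_{B(y,t_i)} .
$$
By \eqref{eq:decay}, the integral of the first term over $A$ is at most $Ch\int_Bg\,d\mu$. By Fubini's theorem and doubling, the integral of the $i$th term of the sum is at most
$$
I_i:=Ct_i\int_Bg(w)\,\frac{\mu(A\cap B(w,t_i))}{\mu(B(w,t_i))}\,d\mu(w).
$$
The terms with $t_i<h$ add up to at most $Ch\int_Bg\,d\mu$. If $t_i\ge h$, the integrand vanishes outside $B\cap A(z,r,3t_i)$. This set has measure at most $C2^{-i}\mu(B)$, trivially for $i\le1$ and by \eqref{eq:decay} otherwise. Thus \eqref{eq:relative} and H\"older's inequality give
$$
I_i\le Ch\,(i+2)^C\,2^{-i/u'}\mu(B)\Big(\fint_Bg^u\,d\mu\Big)^{1/u},
$$
which is summable in $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
We may assume that $f\ge0$. Let $a=d(x,y)$, and let $B_x=B_q(z,r)$ be one of the balls in the definition of $M_q^\alpha f(x)$, so that $z=x$ in the centered case. We must bound $\widehat r^{\,\alpha}f_{B_x}$.

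Suppose first that $r\le10a$. Then $\widehat r^{\,\alpha}f_{B_x}\le CaM^{\alpha-1}f(x)$ if $\alpha\geq1$, as required for (b). For (a), take $B_y=B_q(y,r)$. Points of $B_x$ and $B_y$ are at distance at most $Ca$ from each other, and so
$f_{B_x}\le f_{B_y}+Ca\,(g_{B_x}+g_{B_y})$.
Multiplying by $\widehat r^{\,\alpha}$ gives the required bound.

Now let $r>10a$. Take $B_y=B_q(y,r+2a)$ in the centered case, and $B_y=B_q(z,r+2a)$ in the uncentered case. In both cases $\widehat r^{\,\alpha}f_{B_y}\le M_q^\alpha f(y)$, $B_x\subset B_y$, and $B_y\setminus B_x\subset A:=A(z,r,4a)$. We have
$$
f_{B_x}-f_{B_y}=\frac1{\mu(B_y)}\int_{B_y\setminus B_x}(f_{B_x}-f)\,d\mu .
$$
By \eqref{eq:decay}, this is at most $C(a/r)f_{B_x}$, which proves (b). For (a), let $B=B(z,4r)$. This ball contains $B_x$ and has comparable measure, so $|f_{B_x}-f_B|\le Crg_B$. By \eqref{eq:decay} and Lemma \ref{lem:trace},
$$
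f_{B_x}-f_{B_y}\le\frac{C}{\mu(B)}\Big(\mu(A)\,|f_{B_x}-f_B|+\int_A|f-f_B|\,d\mu\Big)\le Ca\Big(\fint_Bg^u\,d\mu\Big)^{1/u}.
$$
After multiplication by $\widehat r^{\,\alpha}$, the right-hand side is at most $CaH(x)$. This proves the inequality in (a). Finally, if $\alpha=0$ and $1<u<p$, then $\|H\|_p\le C\|g\|_p$ and $\|M_q^0f\|_p\le C\|f\|_p$.
\end{proof}

\subsection{Vanishing mean oscillation}

A function $f$ belongs to $\VMO$ if the supremum of $\fint_B|f-f_B|\,d\mu$ over all balls is finite, and the supremum over balls of radius at most $r$ tends to $0$ with $r$. By doubling, this class does not change when $d$ is replaced by a metric comparable to a positive power of $d$. We use the following case of \cite[Theorem 4.4]{gk}: on a doubling space with an annular decay property, the uncentered maximal function of $f\in\VMO$ is identically infinite or belongs to $\VMO$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
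Assume (a). Then $\mu$ has a reverse doubling exponent $s>0$. For $0<\gamma<\min\{s,1\}$, the space $(X,d^\gamma,\mu)$ is doubling and has reverse doubling exponent $s/\gamma>1$. Theorem \ref{thm:main}, applied to this space with a sufficiently small parameter, gives (c) with $\vartheta=\gamma\theta$. Clearly (c) implies (b).

Assume (b). Doubling and uniform perfectness are preserved under powers and bi-Lipschitz changes of the metric, so we may suppose that $d$ itself has the $\beta$-annular decay property. Let $B(z,t)=B(z,R)\ne X$ with $t<R$. We must bound $t/R$ from below. After increasing $R$, we may assume that $R=\dist(z,X\setminus B(z,t))$, and choose $x$ with $R\le d(x,z)<2R$. Then $B(z,R)$ lies in an annulus about $x$ of thickness $2t$ and outer radius between $R$ and $3R$. Hence
$$
\mu(B(z,R))\le C_\beta(2t/R)^\beta\mu(B(x,3R))\le C_\beta C_\mu^3\,(2t/R)^\beta\mu(B(z,R)),
$$
which proves (a). The last assertion follows by applying the result of \cite{gk} to $(X,\rho,\mu)$.
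\end{proof}

\begin{remark}
If $X$ is also bounded, then the fractional part of \cite[Theorem 4.4]{gk} applies to $(X,\rho,\mu)$ in the same way.
\end{remark}

\section{Sharpness}\label{sec:sharp}

The first two examples concern an arbitrary Ahlfors $s$-regular space and an arbitrary $\eps$-perturbation $q$. Their constants may depend on the space and on the points and balls that we fix.

\begin{example}[The dimension]
Let $s<1$, fix $x\ne z$, and put $r=q(x,z)$. For small $t$, the annulus $A(x,r,2t)$ contains $B(z,t)$, so its measure is at least $t^s/C$. Hence no power of $q$ has the $1$-annular decay property.
\end{example}

\begin{example}[The range of $p$]
Let $s>1$. We show that $\cS$ is unbounded on $L^p(X)$ for $1\le p\le s'$. Fix balls $U$ and $V$ at positive distance from each other. For $z\in V$ and $N\ge1$, let
$$
f_z=\sum_{i=1}^{N}2^{i(s-1)}\chi_{B(z,2^{-i})}.
$$
Since $(s-1)s'=s$, we have $\|f_z\|_p\le C\|f_z\|_{s'}\le CN^{1/s'}$.

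Fix $0<h<\min\{2^{-N},\dist(U,V)/2\}$, and let $x\in U$ and $1\le i\le N$. Partition $V$ into at most $C2^{is}$ Borel sets of diameter less than $2^{-i}$. Split each of them into at most $C2^{-i}/h$ Borel sets on which $q(x,\cdot)$ varies by less than $h$. By the Cauchy-Schwarz inequality, the squares of the measures of all these sets add up to at least $h2^{-i(s-1)}/C$. Therefore
$$
\int_V\mu\big(B(z,2^{-i})\cap A(x,q(x,z),h)\big)\,d\mu(z)\ge h\,2^{-i(s-1)}/C .
$$
Multiply by $2^{i(s-1)}/h$, sum over $i$, and integrate over $x\in U$. By Fubini's theorem, there is $z\in V$ with $\int_U\cS f_z\,d\mu\ge N/C$. Thus $\|\cS f_z\|_p/\|f_z\|_p\ge N^{1/s}/C$, which is unbounded in $N$.
\end{example}

\begin{example}[The power $\theta$]
We construct a doubling measure on $\R^2$, with reverse doubling exponent $3/2$, for which no metric bi-Lipschitz equivalent to the Euclidean one has the $\beta$-annular decay property with $\beta>1/2$.

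Consider the boundaries of origin-symmetric convex bodies of circumradius $1/4$. Choose a sequence $(\Gamma_n)$ of such curves so that every such curve is the Hausdorff limit of a subsequence. Set
$$
\Delta_n(x)=\dist(x,\Gamma_n+\Z^2)+1/n,\qquad w_n=c_n\Delta_n^{-1/2},
$$
where $c_n$ makes the mean of $w_n$ over the unit square equal to $1$. By convexity, the $t$-neighbourhood of $\Gamma_n+\Z^2$ meets a disc of radius $r$ in area at most $Crt$, for $t\le r\le20$. Hence $c_n\approx1$, and the mean of $w_n$ over $B(x,r)$ is comparable to $(\Delta_n(x)+r)^{-1/2}$ for $r\le20$, with absolute constants.

Let $W_0=1$, $N_1=1$, and $W_n(x)=W_{n-1}(x)\,w_n(N_nx)$. Choose $N_{n+1}$ to be a multiple of $N_n$ so large that $W_n$ varies by a factor of at most $1+2^{-n}$ on every disc of radius $100/N_{n+1}$. Require also that $N_{n+1}\ge C_0nN_n$, where $C_0\geq10$ is a large absolute constant. For $m\ge n$, the integrals of $W_{m+1}$ and $W_m$ over a square of the grid $N_{n+1}^{-1}\Z^2$ differ by a factor of at most $1+2^{-m}$. Thus a subsequence of $W_m\,dx$ converges weakly to a measure $\mu$ satisfying
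\begin{equation}\label{eq:product}
\mu(B(x,r))\approx r^2\,W_{n-1}(x)\,\big(\Delta_n(N_nx)+N_nr\big)^{-1/2}\qquad\text{for }\ \frac{10}{N_{n+1}}\le r\le\frac{10}{N_n},
\end{equation}
and $\mu(B(x,r))\approx r^2$ for $r\ge10$. It follows that $\mu$ is doubling. On each of these ranges, $r^{-3/2}\mu(B(x,r))$ is comparable to an increasing function of $r$. Its value at the left end of the range in \eqref{eq:product} is at most $C(nN_n/N_{n+1})^{1/2}\le1$ times its value at the right end. Hence $\mu$ has reverse doubling exponent $3/2$.

Let $\rho$ be bi-Lipschitz equivalent to the Euclidean metric, and allow constants to depend on $\rho$. By Kirchheim's theorem on metric differentiability \cite{kir}, there are a point $x_0$ and a norm $\|\cdot\|$ such that
$$
\rho(y,z)=\|y-z\|+o(|y-x_0|+|z-x_0|)\qquad\text{as }y,z\to x_0 .
$$
Choose $b$ so that $\Gamma=\{\|\cdot\|=b\}$ has circumradius $1/4$, and restrict $n$ to a subsequence along which $\Gamma_n\to\Gamma$. Let $x_n$ be a point of $N_n^{-1}\Z^2$ nearest to $x_0$, and fix a small $h>0$. For large $n$, the $h/N_n$-neighbourhood of the curve $x_n+\Gamma_n/N_n$ lies in the annulus
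$$
\{y:|\rho(x_n,y)-b/N_n|<Ch/N_n\}.
$$
This neighbourhood contains at least $1/(Ch)$ disjoint discs of radius $h/N_n$ centered on the curve. By \eqref{eq:product}, once $n\ge1/h$, each has measure comparable to $h^{3/2}N_n^{-2}W_{n-1}(x_0)$. The $\rho$-ball with center $x_n$ and radius $2b/N_n$ has measure at most $CN_n^{-2}W_{n-1}(x_0)$. The $\beta$-annular decay property would therefore give $h^{1/2}\le Ch^\beta$ for all small $h$, which forces $\beta\le1/2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{as} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 3rd ed., Wiley, 2008.

\bibitem{bo} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

\bibitem{buck} S. M. Buckley, \emph{Is the maximal function of a Lipschitz function continuous?}, Ann. Acad. Sci. Fenn. Math. \textbf{24} (1999), 519--528.

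\bibitem{fks} J. Friedman, J. Kahn and E. Szemer\'edi, \emph{On the second eigenvalue in random regular graphs}, Proc. 21st ACM Symposium on Theory of Computing (1989), 587--598.

\bibitem{gk} R. Gibara and J. Kline, \emph{Fractional maximal functions and mean oscillation on bounded doubling metric measure spaces}, arXiv:2304.01121.

\bibitem{gkl} A. Gupta, R. Krauthgamer and J. R. Lee, \emph{Bounded geometries, fractals, and low-distortion embeddings}, Proc. 44th IEEE Symposium on Foundations of Computer Science (2003), 534--543.

\bibitem{haj} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. \textbf{5} (1996), 403--415.

\bibitem{hlnt} T. Heikkinen, J. Lehrb\"ack, J. Nuutinen and H. Tuominen, \emph{Fractional maximal functions in metric measure spaces}, Anal. Geom. Metr. Spaces \textbf{1} (2013), 147--162; arXiv:1301.7191.

\bibitem{H} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

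\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

\bibitem{hk} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem{kin} J. Kinnunen, \emph{The Hardy-Littlewood maximal function of a Sobolev function}, Israel J. Math. \textbf{100} (1997), 117--124.

\bibitem{kl} J. Kinnunen and V. Latvala, \emph{Lebesgue points for Sobolev functions on metric spaces}, Rev. Mat. Iberoamericana \textbf{18} (2002), 685--700.

\bibitem{ksa} J. Kinnunen and E. Saksman, \emph{Regularity of the fractional maximal function}, Bull. London Math. Soc. \textbf{35} (2003), 529--535.

\bibitem{kir} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

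\bibitem{lp} I. \L aba and M. Pramanik, \emph{Maximal operators and differentiation theorems for sparse sets}, Duke Math. J. \textbf{158} (2011), 347--411.

\bibitem{ms} R. A. Mac\'ias and C. Segovia, \emph{Lipschitz functions on spaces of homogeneous type}, Adv. Math. \textbf{33} (1979), 257--270.

\bibitem{mcd} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in combinatorics, 1989, London Math. Soc. Lecture Note Ser. \textbf{141}, 148--188.

\bibitem{sha} S. Shaabani, \emph{Maximal operators on BMO and slices}, Canad. Math. Bull. \textbf{67} (2024).

\bibitem{ss} P. Shmerkin and V. Suomala, \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1195.

\bibitem{ss2} P. Shmerkin and V. Suomala, \emph{New bounds on Cantor maximal operators}, arXiv:2106.14818.

\bibitem{st} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

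\end{thebibliography}

\end{document}
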